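\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{Exact Results for Cycles of a Given Length in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a tournament $T$, let $c_\ell(T)$ be its number of directed cycles of length $\ell$. When $\ell$ is divisible by four, Fang and Huang determined the maximum of $c_\ell(T)$ asymptotically and asked whether the carousel tournament is an exact maximizer for large odd orders. We prove that for every such $\ell\ge 8$ it is the unique maximizer for all large orders, odd or even. For every other $\ell\ge 5$, we prove that all maximizers of large order are doubly regular, provided a doubly regular tournament of that order exists. Our main tool extends a vertex deletion argument of Celano, Sieger and Spiro from linear orders to arbitrary tournaments.
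\end{abstract}

\section{Introduction}
Counting cycles is among the oldest problems about tournaments. A \textit{tournament} $T$ is an orientation of a complete graph, and $c_\ell(T)$ denotes its number of directed cycles of length $\ell$. We call $T$ an \textit{$\ell$-maximizer} if no tournament with the same number of vertices has more such cycles. The maximum of $c_3$ was found by Kendall and Babington Smith \cite{KB} in 1940, and that of $c_4$ by Colombo \cite{Col} and by Beineke and Harary \cite{BH} in the 1960s.

Two families of tournaments compete for the maximum. The \textit{carousel} $R_n$ has vertex set $[n]$, and for $i<j$ it has the arc $i\to j$ if $j-i\le n/2$ and the arc $j\to i$ otherwise. For odd $n$ it is \textit{regular}, meaning that all out-degrees are equal, and for even $n$ it is $R_{n+1}$ with one vertex removed. A tournament is \textit{doubly regular} if it is regular and all pairs of vertices have the same number of common out-neighbors. This forces $n\equiv 3\pmod 4$, and the Paley tournaments are examples whenever $n$ is also a prime power.

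It is convenient to encode $T$ by the matrix $A$ with $A_{uv}=1$ if $u\to v$, $A_{uv}=-1$ if $v\to u$, and $A_{vv}=0$. A \textit{switching} of $T$ is obtained by reversing all arcs between some set of vertices and its complement, which conjugates $A$ by a diagonal $\pm1$ matrix.

\begin{remark}\label{rem:link}
The Eulerian polynomial of a digraph $D$ is the generating function for the labelings of $D$ by number of descents. Celano, Sieger and Spiro \cite{CSS} studied its absolute value at $-1$, which depends only on the underlying graph $G$ and is denoted by $\nu(G)$. For the transitive tournament $TT_n$, a descent is just a factor $A_{uv}=-1$, so
\[\Big|\sum_{v_1,\dots,v_\ell\text{ distinct}}A_{v_1v_2}A_{v_2v_3}\cdots A_{v_\ell v_1}\Big|=\nu(C_\ell)\binom n\ell .\]
This sum is invariant under switching, and $R_n$ is a switching of $TT_n$. As a result (see Lemma~\ref{lem:scores}), for $4\mid\ell$ the carousel has asymptotically $1+\nu(C_\ell)/\ell!$ times as many $\ell$-cycles as a random tournament. For example, $\nu(C_4)=8$ gives the ratio $4/3$.
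\end{remark}

\subsection{Main results}
\subsubsection{Lengths divisible by four}
Fang and Huang \cite{FH} recently proved that the ratio in Remark~\ref{rem:link} is asymptotically the largest possible, as conjectured by Bartley and by Day. They asked \cite[Question 4.3]{FH} whether, for fixed $k\ge3$ and all large odd $n$, the carousel is an exact $4k$-maximizer. Our main result answers this question, adds uniqueness, and also covers even $n$.

\begin{theorem}\label{thm:main}
If $\ell\ge 8$ is divisible by four and $n$ is sufficiently large in terms of $\ell$, then every $n$-vertex tournament $T$ satisfies
\[c_\ell(T)\le c_\ell(R_n),\]
with equality if and only if $T$ is isomorphic to $R_n$.
\end{theorem}

Some lower bound on $n$ is needed, since Savchenko \cite{Sav8} showed that doubly regular tournaments have more $8$-cycles than $R_n$ for $11\le n\le 35$.

The proof rests on the following inequality. A \textit{diamond} is a set of four vertices inducing a cyclic triangle together with a source or a sink, and $\delta(T)$ is the number of diamonds of $T$. For even $\ell$ we set $\tau_\ell(T)=\tr (A^TA)^{\ell/2}$.

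\begin{theorem}\label{thm:trace}
For every even $\ell\ge4$ there is $c>0$ such that every tournament $T$ on $n\ge 6$ vertices satisfies
\[\tau_\ell(T)\le\tau_\ell(TT_n)-c\,n^{\ell-4}\delta(T).\]
\end{theorem}

The idea behind Theorem~\ref{thm:trace} comes from \cite{CSS}. There, $\nu(G)$ is computed for bipartite graphs by deleting a vertex at the top or at the bottom of the order and treating the two ends together. Terms of odd parity cancel, and with a natural choice of signs all the remaining terms are nonnegative. We first show that deleting a vertex gives a sum of nonnegative terms in \textit{every} tournament, once the signs are chosen by switching. We then show that the two-ended peeling of a linear order bounds each of these terms from above.

\subsubsection{Other lengths}
For the remaining lengths the other family wins.

\begin{theorem}\label{thm:DR}
Suppose $\ell\ge5$ is not divisible by four and $n$ is sufficiently large in terms of $\ell$. If a doubly regular tournament on $n$ vertices exists, then every $\ell$-maximizer on $n$ vertices is doubly regular.
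\end{theorem}

All doubly regular tournaments of a given order have the same number of $6$-cycles \cite{Sav56}. Thus Theorem~\ref{thm:DR} confirms, for these large orders, Savchenko's conjecture \cite[\S1]{Sav8} that no tournament has more.

\subsubsection{Regular tournaments}
Savchenko \cite[\S1]{Sav8} also suggested that $R_n$ minimizes $c_6$ among regular tournaments. For large $n$ this is a special case of the following.

\begin{theorem}\label{thm:min}
If $\ell\ge6$, $\ell\equiv2\pmod4$, and $n$ is odd and sufficiently large, then $R_n$ is the unique regular $n$-vertex tournament with the fewest $\ell$-cycles.
\end{theorem}

Finally, he conjectured that among large regular tournaments, $c_8$ is maximized by $R_n$ and minimized by the doubly regular tournaments. The first half follows from Theorem~\ref{thm:main}. The second half is false.

\begin{prop}\label{prop:counter}
For infinitely many $n$, some regular $n$-vertex tournament has fewer $8$-cycles than the Paley tournament on $n$ vertices.
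\end{prop}

\subsection{Related Works}
Komarov and Mackey \cite{KM} found the asymptotic maximum of $c_5$, and the case $\ell=5$ of Theorem~\ref{thm:DR} is essentially due to Savchenko (see \cite[\S1]{Sav8}). He also treated $\ell=6$ within the class of regular tournaments \cite{Sav56}. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} found the asymptotic maximum of $c_\ell$ for $4\nmid\ell$ and for $\ell=8$, and we refer to them for the conjectures of Bartley and Day. Fang and Huang \cite{FH} completed the asymptotic picture, and they point out the role of switching. Divoux and Wang \cite{DW} solved the asymptotic problem for Hamiltonian cycles.

Without its last term, Theorem~\ref{thm:trace} is closely tied to these asymptotic results, and we claim no novelty for that weaker form. An exact result needs a loss that is linear in $\delta(T)$ all the way down to a single reversed arc.

Our proofs are self-contained, but several ingredients are borrowed. Lemma~\ref{lem:scores}(b) adapts an eigenvalue estimate from \cite{GKLV}. The description of diamond-free tournaments by switchings and by points on a circle is classical (see \cite{BC}). Claim~\ref{cl:polar} uses the two-point symmetrization of Baernstein and Taylor \cite{BT}.

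\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and basic estimates, and Section~\ref{sec:trace} proves Theorem~\ref{thm:trace}. Section~\ref{sec:near} studies tournaments close to the carousel. We prove Theorems~\ref{thm:main} and \ref{thm:min} in Section~\ref{sec:main}, and Theorem~\ref{thm:DR} and Proposition~\ref{prop:counter} in Section~\ref{sec:DR}. Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $\ell\ge4$ is fixed and asymptotic notation refers to $n\to\infty$. Implicit constants depend only on $\ell$, as does the positive constant $c$, which may change from line to line. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\one$ for the all-ones vector, and $J=\one\one^T$. For an $n$-vertex tournament $T$ with matrix $A$ we set
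\[d=A\one,\qquad \xi=\|d\|/n^{3/2},\qquad P=J/n,\qquad B=A/n,\qquad M=P+B,\qquad K=B^TB.\]
The entries of $d$ are the \textit{scores} of $T$. The nonzero eigenvalues of $K$ have even multiplicity and $\tr K\le1$, so they lie in $[0,1/2]$. Instead of $c_\ell(T)$ we work with
\[N(T)=\ell2^\ell c_\ell(T)=\sum_{v_1,\dots,v_\ell\text{ distinct}}\ \prod_{i\in\Z_\ell}(1+A_{v_iv_{i+1}}).\]
For a vertex $v$, let $T^v$ be obtained by switching $T$ so that $v$ is a source and then deleting $v$.

\subsection{Basic Properties}
We recall from \cite{KB} that
\begin{equation}\label{eq:KB}
\|d\|^2=(n^3-n)/3-8c_3(T).
\end{equation}
A principal $4\times4$ minor of $A$ equals $9$ on a diamond and $1$ otherwise, so switching preserves diamonds. Hence the diamonds containing $v$ correspond to the cyclic triangles of $T^v$. In particular, if some vertex lies in no diamond, then $T$ is a switching of a transitive tournament and $\delta(T)=0$. This applies to $R_n$, whose in- and out-neighborhoods are all transitive.

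For a set partition $\pi$ of $\Z_\ell$ into $\ell-j$ blocks, let $h_\pi$ be the sum of $\prod_iM_{v_iv_{i+1}}$ over all sequences that are constant on the blocks. We call $j$ the \textit{rank} of $\pi$, and note that $h_\pi=O(n^{-j})$. M\"obius inversion gives integers $\mu(\pi)$, independent of $T$ and $n$, with
\begin{equation}\label{eq:mobius}
\frac{N(T)}{n^\ell}=\sum_\pi\mu(\pi)h_\pi=\tr M^\ell-\frac\ell2\sum_{a=1}^{\ell-1}\sum_v(M^a)_{vv}(M^{\ell-a})_{vv}+O(n^{-2}),
\end{equation}
where the two explicit terms are the contributions of ranks $0$ and $1$.

The next lemma isolates the effect of the scores. It uses the polynomial
\[p(x)=\sum_{1\le i\le(\ell-3)/2}(-1)^{i+1}x^i,\]
which satisfies $0\le p(x)\le x$ on $[0,1/2]$.

\begin{lemma}\label{lem:scores}
Every tournament satisfies the following.
\begin{enumerate}
\item[(a)] $\tr M^\ell=1+\tr B^\ell-\ell n^{-3}\big(\|d\|^2-\ip d{p(K)d}\big)+O(\xi^4)$.
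\item[(b)] $\tr M^\ell\le1+\max(\tr B^\ell,0)-\xi^4/81$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=\one/\sqrt n$, so that $P=uu^T$ and $\|Bu\|=\xi$. For (a), expand $(P+B)^\ell$ into words. The trace of a word containing $P$ is the product of $u^TB^au$ over its maximal cyclic runs $B^a$. This factor vanishes for odd $a$, and for $a=2j$ it equals $(-1)^jn^{-3}\ip d{K^{j-1}d}=O(\xi^2)$. For each $1\le a<\ell$ there are $\ell$ words with a single run of length $a$, and words with several runs contribute $O(\xi^4)$.

For (b), let $a_j+ib_j$ be the eigenvalues of $M$. In an orthonormal basis that makes $M$ triangular, the $a_j$ are the diagonal entries of $P$ and the $b_j$ are those of the Hermitian matrix $B/i$. Thus $a_j\ge0$ and $\sum a_j=1$. Also $\sum\operatorname{Re}(ib_j)^\ell\le\max(\tr B^\ell,0)$: this is Jensen's inequality if $4\mid\ell$, and otherwise no term is positive.

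Since $M$ is nonnegative, its spectral radius $\rho$ is an eigenvalue. Every other eigenvalue satisfies $|(a_j+ib_j)^\ell-(ib_j)^\ell|\le\ell\rho^{\ell-1}a_j$, and so
\[\tr M^\ell-\max(\tr B^\ell,0)\le\rho^\ell+\ell\rho^{\ell-1}(1-\rho)\le1-(1-\rho)^2.\]
The last step holds because the middle expression is the probability of at most one success in $\ell$ trials with success probability $1-\rho$. Let $z$ be a nonnegative unit eigenvector for $\rho$. Then $\rho=z^TMz=\ip uz^2$, so $\|Bz\|^2=\rho-\rho^2$ and $\|u-z\|^2\le2(1-\rho)$. Hence $\xi\le\|Bz\|+\|u-z\|\le3\sqrt{1-\rho}$, giving (b).
\end{proof}

\section{Signed Cycles}\label{sec:trace}
In this section we prove Theorem~\ref{thm:trace}. We write $m=n-1$.

\subsection{Deleting a vertex}
We begin with an analog of the subtraction-free recurrences of \cite[Section 3.2]{CSS}.

\begin{lemma}\label{lem:delete}
If $A'$ is the matrix of $T^v$, then
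\[\big((A^TA)^k\big)_{vv}=\sum_{(k_1,\dots,k_r)}\ \prod_{i=1}^r\big\|(A')^{k_i-1}\one\big\|^2,\]
where the sum is over all compositions of $k$ into positive parts.
\end{lemma}
\begin{proof}
Switching does not change the left side, so assume $v$ is a source. Cut each closed walk counted by $(A^{2k})_{vv}$ at its visits to $v$. The pieces of length $a+2$ have total weight $-\one^T(A')^a\one$. This is $0$ for odd $a$, and it is $(-1)^{k_i}\|(A')^{k_i-1}\one\|^2$ for $a+2=2k_i$. The signs multiply to $(-1)^k$, and $A^TA=-A^2$.
\end{proof}

Taking $k=2$, applying \eqref{eq:KB} to $T^v$ and summing over $v$ gives
\begin{equation}\label{eq:tau4}
\tau_4(T)=\tau_4(TT_n)-32\delta(T),
\end{equation}
which is the case $\ell=4$ of Theorem~\ref{thm:trace}.

\subsection{Peeling from both ends}
For $f\in\mathbb R^m$, let $f^*$ list the absolute values of its entries in nonincreasing order. We write $f\preceq g$ if each partial sum of $f^*$ is at most the corresponding partial sum of $g^*$. In that case, rearrangement and summation by parts give
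\begin{equation}\label{eq:abel}
|\ip zf|\le\ip{z^*}{f^*}\le\ip{z^*}{g^*}\qquad\text{for all }z.
\end{equation}

Let $S_{ij}=\sgn(j-i)$ be the matrix of $TT_m$. Let $\mathcal E$ be the cone of nonnegative unimodal vectors with $f(m+1-i)=f(i)$, and let $\mathcal O$ be the cone of nonincreasing vectors with $f(m+1-i)=-f(i)$. Define $f_0=\one$ and $f_{j+1}=(-1)^jSf_j$. We have
\begin{equation}\label{eq:diff}
(Sf)(i)-(Sf)(i+1)=f(i)+f(i+1),
\end{equation}
and $(-Sf)(1)=f(1)\ge0$ for $f\in\mathcal O$. It follows that $f_j\in\mathcal E$ for even $j$ and $f_j\in\mathcal O$ for odd $j$.

\begin{lemma}\label{lem:peel}
If $A'$ is the matrix of an $m$-vertex tournament, then $(A')^j\one\preceq f_j$ for all $j\ge0$. In particular, $\|(A')^j\one\|\le\|S^j\one\|$.
\end{lemma}
\begin{proof}
For $a,b\in[m]$ put $t=\max(a+b-m,0)$ and $\Lambda(a,b)=ab-\lceil t^2/2\rceil$. Suppose $x,y\in\{0,\pm1\}^m$ have supports of sizes $a$ and $b$, and let $U_\pm=\{i:y_i=\pm x_i\ne0\}$. In the sum $y^TA'x$, the terms indexed by $U_+\times U_+$ cancel, as do those indexed by $U_-\times U_-$. Since $|U_+|+|U_-|\ge t$,
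\begin{equation}\label{eq:Lambda}
|y^TA'x|\le ab-|U_+|^2-|U_-|^2\le\Lambda(a,b).
\end{equation}

Let $x^a$ be the indicator vector of what remains of $[m]$ after removing the first $\lceil(m-a)/2\rceil$ and the last $\lfloor(m-a)/2\rfloor$ elements. Let $y^b$ be $1$ on the first $\lceil b/2\rceil$ elements, $-1$ on the last $\lfloor b/2\rfloor$ elements, and $0$ elsewhere. For these vectors and $A'=S$, every term that was not cancelled above equals $+1$. Moreover, $|U_+|$ and $|U_-|$ sum to $t$ and differ by at most one. Thus
\[(y^b)^TSx^a=\Lambda(a,b).\]

We now use induction on $j$, the case $j=0$ being trivial. Suppose $f\preceq f_j$ with $j$ even, and write $f_j=\sum\alpha_ax^a$ with $\alpha_a\ge0$. The $b$-th partial sum of $(A'f)^*$ equals $y^TA'f$ for some $y\in\{0,\pm1\}^m$ with support of size $b$. By \eqref{eq:abel}, this is at most $y^TA'g$ for some signed permutation $g$ of $f_j$. By \eqref{eq:Lambda},
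\[y^TA'g\le\sum_a\alpha_a\Lambda(a,b)=(y^b)^TSf_j=\ip{y^b}{f_{j+1}},\]
which is at most the $b$-th partial sum of $f_{j+1}^*$. For odd $j$, the vector $f_j$ is a nonnegative combination of the $y^b$, and the same argument applies with $(x^a)^T(-S)y^b=\Lambda(a,b)$. The last assertion follows by applying \eqref{eq:abel} twice.
\end{proof}

We next measure the loss in this comparison. For this we use $\phi(x)=6m^2x^2-x^4$, which is even and is convex on $[-m,m]$.

\begin{lemma}\label{lem:loss}
Fix $j\ge2$. There is $c>0$ such that, if $A'$ is the matrix of a tournament on $m\ge2$ vertices and $s=A'\one$, then
\[\|S^j\one\|^2-\|(A')^j\one\|^2\ge cm^{2j-4}\sum_{i=1}^m\big(\phi(f_1(i))-\phi(s_i)\big).\]
\end{lemma}
\begin{proof}
Let $k=2j-3$ and $F(i)=f_k(1)+\dots+f_k(i)$. By Jensen's inequality for the spectral measure of $S^TS$ at $\one$, we have $\|f_k\|^2\ge m((m^2-1)/3)^k$. As $\|f_k\|_\infty\le m^k$, this gives $\|f_k\|_1\ge cm^{k+1}$. The function $F$ is concave, vanishes at $0$ and $m$, and has maximum $\|f_k\|_1/2$. Hence $F(i)\ge cm^{k-1}i(m-i)$. Since $f_{k+1}(i)=F(i-1)+F(i)$, equation \eqref{eq:diff} gives
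\[f_{2j-1}(i)-f_{2j-1}(i+1)\ge2F(i)\ge cm^{2j-4}i(m-i).\]
On the other hand, $f_1(i)=m+1-2i$ and $\phi''(x)=12(m^2-x^2)$, so
\[0\le\phi'(f_1(i))-\phi'(f_1(i+1))\le96\,i(m-i).\]
Therefore $f_{2j-1}=\gamma\phi'(f_1)+g$ with $\gamma=cm^{2j-4}$ and $\phi'(f_1),g\in\mathcal O$.

A single signed permutation takes every $f\in\mathcal O$ to $f^*$. Thus $f_{2j-1}^*=\gamma\phi'(f_1^*)+g^*$ and $\|S^j\one\|^2=\ip{f_1^*}{f_{2j-1}^*}$. Lemma~\ref{lem:peel} and \eqref{eq:abel} give
\[\|(A')^j\one\|^2=|\ip s{(A')^{2j-1}\one}|\le\ip{s^*}{f_{2j-1}^*}\qquad\text{and}\qquad\ip{f_1^*-s^*}{g^*}\ge0.\]
So the left side of the lemma is at least $\gamma\ip{f_1^*-s^*}{\phi'(f_1^*)}$, and the convexity of $\phi$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}
For distinct vertices $u,v$ let $x_{uv}=\sum_wA_{uw}A_{vw}$. Up to sign, this is the score of $u$ in $T^v$. Set $\Phi(T)=\sum_{\{u,v\}}\phi(x_{uv})$.

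\begin{lemma}\label{lem:six}
For $n\ge6$ we have $\Phi(TT_n)-\Phi(T)\ge3\binom{n-4}2\delta(T)$.
\end{lemma}
\begin{proof}
Since $\tau_4(T)=n(n-1)^2+2\sum x_{uv}^2$, equation \eqref{eq:tau4} shows that $\sum x_{uv}^2$ is smaller for $T$ than for $TT_n$ by exactly $16\delta(T)$.

First consider a tournament on six vertices. If it has no diamond, then it is a switching of $TT_6$, so $\sum x_{uv}^2=120$ and $\sum|x_{uv}|=36$. Otherwise every vertex lies in a diamond, so there are at least two diamonds and $\sum x_{uv}^2\le88$. As $|x|\le(x^2+8)/6$ for $x\in\{0,\pm2,\pm4\}$, we then have $\sum|x_{uv}|\le208/6<35$.

For general $n$, let $\Sigma(T)$ be the total of these sums $\sum|x_{uv}|$, each computed within one six-vertex subtournament. Six vertices contain at most $15$ diamonds, so
\[\Sigma(TT_n)-\Sigma(T)\ge\tfrac1{15}\tbinom{n-4}2\delta(T).\]
For $z\in\{\pm1\}^4$ we have $2|z_1+\dots+z_4|=3+e_2(z)-e_4(z)$, where $e_k$ is the elementary symmetric polynomial. For $r$ signs with sum $x$ we have $2e_2=x^2-r$ and $24e_4=x^4-(6r-8)x^2+3r^2-6r$. Applying this to the $r=n-2$ signs $A_{uw}A_{vw}$ gives
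\[48\Sigma(T)=\sum_{\{u,v\}}\big(\alpha+\beta x_{uv}^2-x_{uv}^4\big),\]
where $\alpha$ depends only on $n$ and $\beta=6r^2-24r+28\le6m^2$. Thus, up to a constant, $\Phi$ is $48\Sigma$ plus a nonnegative multiple of $\sum x_{uv}^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By \eqref{eq:tau4} we may assume $\ell=2k\ge6$. Apply Lemma~\ref{lem:delete} to $T$ and to $TT_n$, noting that each $(TT_n)^v$ is transitive. By Lemma~\ref{lem:peel}, every term for $T$ is at most the corresponding term for $TT_n$. For the composition with one part we use Lemma~\ref{lem:loss} with $j=k-1$ instead. Summing over $v$ gives
\[\tau_\ell(TT_n)-\tau_\ell(T)\ge cn^{\ell-6}\big(\Phi(TT_n)-\Phi(T)\big),\]
and Lemma~\ref{lem:six} completes the proof.
\end{proof}

\begin{cor}\label{cor:max}
If $T$ is an $\ell$-maximizer, then $\xi=o(1)$, and for large $n$ we have $\tr M^\ell\le1+\tr B^\ell-\xi^2$.
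\end{cor}
\begin{proof}
If $4\mid\ell$, then comparing $T$ with $R_n$ by means of \eqref{eq:mobius}, Lemma~\ref{lem:scores}(a) and Theorem~\ref{thm:trace} gives $\tr M^\ell\ge1+\tr B^\ell-O(1/n)$. If $4\nmid\ell$, then $\tr B^\ell\le 0$, and comparing $T$ with the average tournament gives $\tr M^\ell\ge1-O(1/n)$. In both cases Lemma~\ref{lem:scores}(b) yields $\xi^4=O(1/n)$. The inequality now follows from Lemma~\ref{lem:scores}(a), since $\|p(K)\|\le1/2$.
\end{proof}

\section{Tournaments Near the Carousel}\label{sec:near}
In this section we bound the terms of $N(T)$ that the trace does not see. Let $C$ be the matrix indexed by $\Z_n$ with $C_{ij}=\sgn\sin(2\pi(j-i)/n)$. For odd $n$ it is the matrix of $R_n$.

For even $n$, the matrix $C$ vanishes on the \textit{diameters} $\{i,i+n/2\}$. Call a vector $x$ \textit{periodic} if $x_{i+n/2}=x_i$ for all $i$, and \textit{antiperiodic} if $x_{i+n/2}=-x_i$ for all $i$. Given an antiperiodic $\sigma\in\{\pm1\}^{\Z_n}$, let $C_\sigma$ agree with $C$ except that $(C_\sigma)_{i,i+n/2}=\sigma_i$. This tournament has score vector $\sigma$, and it has no diamonds because its in- and out-neighborhoods are transitive. It is isomorphic to $R_n$ when the plus signs of $\sigma$ form an interval. For odd $n$ we read $C_\sigma$ as $C$.

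\begin{definition}
Let $\kappa=0$ for odd $n$ and $\kappa=1$ for even $n$. The \textit{defect} of $T$ is
\[\Delta=\|d\|^2-\kappa n+\delta(T)/n.\]
Writing $|x|_n$ for the cyclic distance from $x$ to $0$ in $\Z_n$, the \textit{weight} of a pair is $w(ij)=1+|2(j-i)|_n$. For a skew-symmetric matrix $X$ we set $\|X\|_w=\sum_{\{i,j\}}w(ij)|X_{ij}|$ and $\deg_X(i)=\sum_j|X_{ij}|$.
\end{definition}

Each vertex lies in $O(t)$ pairs of weight at most $t$. So if $X$ has bounded entries, then
\begin{equation}\label{eq:deg}
\sum_i\deg_X(i)^2\le2\sum_{i,j}|X_{ij}|\sum_{k:\,w(ik)\le w(ij)}|X_{ik}|=O(\|X\|_w).
\end{equation}

\begin{lemma}\label{lem:structure}
The vertices of any tournament can be labeled by $\Z_n$ so that $\|A-C_\sigma\|_w=O(\Delta)$ for some $\sigma$.
\end{lemma}
\begin{proof}
Choose a vertex lying in $t\le4\delta(T)/n$ diamonds, and switch so that it is a source. The new tournament has $t$ cyclic triangles. List its vertices as $u_1,\dots,u_n$ so that their scores satisfy $s_1\ge\dots\ge s_n$. Let $F$ be the set of pairs $k<l$ with $u_l\to u_k$ in this tournament, and let $f_k=n+1-2k$. By \eqref{eq:KB},
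\[8t=\ip{f-s}{f+s}=2\sum_{kl\in F}\big(2(l-k)+s_k-s_l\big)\ge4\sum_{kl\in F}(l-k).\]
So the \textit{lengths} $l-k$ of the pairs in $F$ sum to $O(\Delta)$. The argument for \eqref{eq:deg}, with lengths in place of weights, gives $\sum_u\deg_F(u)^2=O(\Delta)$.

Let $L$ be the matrix obtained from $A$ by reversing the pairs in $F$. Then $L_{u_ku_l}=\epsilon_k\epsilon_l\sgn(l-k)$ for some signs $\epsilon_k$. Place $u_k$ at the point $\epsilon_ke^{\pi\sqrt{-1}\,k/n}$ of the unit circle, and label the vertices by $\Z_n$ in counterclockwise order. In $L$, each vertex points to the vertices in the open half circle that follows it. Hence, with $d'=L\one$, the out-neighbors of $i$ are $i+1,\dots,i+(n-1+d_i')/2$.

Put $a_i=|d_i'|-\kappa$, a nonnegative even integer. Since $a_i\le|d_i|-\kappa+2\deg_F(i)$ and $(|d_i|-\kappa)^2\le d_i^2-\kappa$, we have $\sum a_i^2=O(\Delta)$. Apart from diameters, the $i$-th rows of $L$ and $C$ differ in $a_i/2$ pairs, each of weight at most $a_i+2$. These pairs therefore have total weight $O(\Delta)$.

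Now take a pair of $F$ with length $\lambda$ and labels $i,j$. If its two signs $\epsilon$ agree, then $|j-i|_n\le\lambda$. Otherwise $j$ is among the last $\lambda$ out-neighbors or the first $\lambda$ in-neighbors of $i$ in $L$. In both cases $w(ij)\le1+2\lambda+a_i$. So $F$ has total weight at most $O(\Delta)+\sum_i a_i\deg_F(i)=O(\Delta)$. Choosing $C_\sigma$ to agree with $A$ on the diameters completes the proof.
\end{proof}

A \textit{statistic of order $r$} is a function of the form
\[E(A)=\sum_{k\le r}\ \sum_{v_1,\dots,v_k\text{ distinct}}\psi_k\big((A_{v_iv_j})_{i<j}\big),\]
where the $\psi_k$ are fixed multilinear polynomials. We evaluate statistics on skew-symmetric matrices with entries in $[-1,1]$, and we write $\partial_{ij}=-\partial_{ji}$ for the derivative with respect to $A_{ij}=-A_{ji}$. A derivative with respect to distinct pairs covering $s$ vertices is $O(n^{r-s})$. Note that $N$ is a statistic of order $\ell$. Every function of $\pm1$ variables is multilinear, so on tournaments
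\begin{equation}\label{eq:E}
N(T)=n^\ell\tr M^\ell-E(A),
\end{equation}
where $E$ is a statistic of order $\ell-1$ accounting for the closed walks that repeat a vertex.

\begin{lemma}\label{lem:lip}
The statistic $E$ in \eqref{eq:E} satisfies the following.
\begin{enumerate}
\item[(a)] $|E(A)-E(C)|=O(n^{\ell-4}\|A-C\|_w)$.
\item[(b)] If $\|A-C\|_w$ and $\|A'-C\|_w$ are $O(n)$, then $|E(A)-E(A')|=O(n^{\ell-7/2}\|A-A'\|_w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\ne j$, let $i'=2j-i$, and let $C'$ be obtained from $C$ by exchanging the labels $i$ and $i'$. Since $|i'-i|_n<w(ij)$, the matrices $C$ and $C'$ differ in $O(w(ij))$ entries. Rotating by $j-i$ and then exchanging labels gives
\[\partial_{ij}E(C)=\partial_{ji'}E(C)=\partial_{ji}E(C')=-\partial_{ij}E(C').\]
All second derivatives of $E$ are $O(n^{\ell-4})$, so $\partial_{ij}E(C)=O(n^{\ell-4}w(ij))$. Second derivatives with respect to disjoint pairs are $O(n^{\ell-5})$, and hence
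\[|\partial_{ij}E(C+X)|=O(n^{\ell-4})\Big(w(ij)+\deg_X(i)+\deg_X(j)+\frac1n\sum_k\deg_X(k)\Big).\]
For (a), integrate along the segment from $C$ to $A$ and use \eqref{eq:deg} and the Cauchy--Schwarz inequality. For (b), integrate along the segment from $A$ to $A'$, on which all degrees are $O(\sqrt n)$ by \eqref{eq:deg}.
\end{proof}

\section{Extremality of the Carousel}\label{sec:main}
In this section $n$ is large, and every tournament is labeled as in Lemma~\ref{lem:structure}.

\subsection{Odd orders}
\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $n$]
Let $T$ be an $\ell$-maximizer. For either parity of $n$, Corollary~\ref{cor:max} and Theorem~\ref{thm:trace} give
\begin{equation}\label{eq:gap}
n^\ell\tr M^\ell\le n^\ell+\tau_\ell(TT_n)-cn^{\ell-3}\Delta.
\end{equation}
For $R_n$ with $n$ odd, the left side equals $n^\ell+\tau_\ell(TT_n)$. By \eqref{eq:E} and Lemmas~\ref{lem:structure} and \ref{lem:lip}(a),
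\[0\le N(T)-N(R_n)\le-cn^{\ell-3}\Delta+O(n^{\ell-4}\Delta).\]
Thus $\Delta=0$, and $A=C$ by Lemma~\ref{lem:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
If $T$ is regular and $\ell\equiv2\pmod4$, then $\Delta=\delta(T)/n$ and $n^\ell\tr M^\ell=n^\ell-\tau_\ell(T)$. The same estimates now give $N(T)-N(R_n)\ge cn^{\ell-3}\Delta-O(n^{\ell-4}\Delta)$, which is positive unless $A=C$.
\end{proof}

\subsection{Even orders}
Now let $n=2m$, and let $\ell\ge8$ be divisible by four. All $2^m$ tournaments $C_\sigma$ have defect zero, so we proceed in two steps. We first show that every maximizer is some $C_\sigma$, and we then optimize over $\sigma$.

Set $K_0=C^TC/n^2$ and $Q=p(K_0)$. The eigenvalues of $K_0$ lie in $[0,1/2]$, so $Q$ is positive semidefinite with $\|Q\|\le1/2$. The matrix $C$ kills periodic vectors and has antiperiodic image, and the same holds for $Q$. If a polynomial $g$ satisfies $|g(x)|\le x$ on $[0,1/2]$, then the $i$-th row of $g(K_0)$ has squared norm at most $(K_0)_{ii}/2\le1/(2n)$. Consequently
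\begin{equation}\label{eq:sup}
\|g(K_0)z\|_\infty\le\tfrac34\|z\|_\infty\qquad\text{for all }z.
\end{equation}

\begin{lemma}\label{lem:even1}
If $T$ is an $\ell$-maximizer, then $A=C_\sigma$ for some $\sigma$.
\end{lemma}
\begin{proof}
We have $\|A-C\|_w=O(\Delta+n)$. By Lemma~\ref{lem:scores}(a), the left side of \eqref{eq:gap} equals $n^\ell+\tau_\ell(TT_n)-O(n^{\ell-2})$ for $R_n$. So the comparison used for odd $n$ gives $\Delta=O(n)$, and in particular $\|d\|^2=O(n)$. Let $\sigma$ be as in Lemma~\ref{lem:structure}, and note that $\|d-\sigma\|_1=O(\Delta)$.

\begin{claim}\label{cl:Q}
We have $\ip d{p(K)d}=\ip d{Qd}+O(\Delta/\sqrt n+1/n)$. The same holds, with $\Delta=0$, for every tournament $C_{\sigma'}$.
\end{claim}
\begin{proof}
Let $Q_\sigma=p(C_\sigma^TC_\sigma/n^2)$. By telescoping, $p(K)-Q_\sigma$ is a sum of $O(1)$ matrices $\pm n^{-1}B^a(A-C_\sigma)(C_\sigma/n)^b$ with $a+b\ge1$. We have $\|d\|_\infty=O(\sqrt n)$ and $\|d\|_1=O(n)$, so any positive power of $B$ or $C_\sigma/n$ takes $d$ to a vector with entries $O(1)$. Hence $\ip d{(p(K)-Q_\sigma)d}=O(\Delta/\sqrt n)$.

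The matrix $D=C_\sigma-C$ has norm $1$, so $\|Q_\sigma-Q\|=O(1/n)$. Replacing $d$ by $\sigma$ in $\ip d{(Q_\sigma-Q)d}$ therefore costs $O(\Delta/\sqrt n)$. Finally, expand $\ip\sigma{(Q_\sigma-Q)\sigma}$ into words in $C/n$ and $D/n$. Words with exactly one $D$ contribute nothing, since $D$ takes antiperiodic vectors to periodic ones. Words with at least two contribute $O(1/n)$.
\end{proof}

\begin{claim}\label{cl:round}
There is an antiperiodic sign vector $\sigma'$, differing from $\sigma$ in $O(\Delta)$ entries, such that $\ip d{Qd}\le\ip{\sigma'}{Q\sigma'}+\frac34(\|d\|^2-n)$.
\end{claim}
\begin{proof}
All scores are odd. Let $s_i=\sgn d_i$ and $z=d-s$, so that $\|d\|^2-n=2\|z\|_1+\|z\|^2$. By \eqref{eq:sup},
\[\ip d{Qd}-\ip s{Qs}=2\ip z{Qs}+\ip z{Qz}\le\tfrac34(\|d\|^2-n).\]
Replacing $s$ by its antiperiodic part $\bar s\in\{0,\pm1\}^{\Z_n}$ does not change $\ip s{Qs}$. The vector $\bar s$ is the average of the antiperiodic sign vectors that agree with it on its support. By convexity, one of these vectors $\sigma'$ has $\ip{\sigma'}{Q\sigma'}\ge\ip s{Qs}$. It agrees with $\sigma$ on every diameter on which $d$ does.
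\end{proof}

We compare $T$ with $C_{\sigma'}$ using \eqref{eq:E}. For the traces we apply Lemma~\ref{lem:scores}(a), in which $\xi^4=O(n^{-4})$, together with Theorem~\ref{thm:trace} and the two claims. For $E$ we apply Lemma~\ref{lem:lip}(b), noting that $\|A-C_{\sigma'}\|_w=O(\Delta)$. This gives
\[0\ge\frac{N(C_{\sigma'})-N(T)}{n^{\ell-3}}\ge\frac{c\,\delta(T)}n+\frac\ell4(\|d\|^2-n)-O\Big(\frac\Delta{\sqrt n}+\frac1n\Big).\]
Thus $\Delta=O(1/n)$. Then $\|A-C_\sigma\|_w<1$, and so $A=C_\sigma$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:even2}
If the plus signs of $\sigma$ do not form an interval, then $N(C_\sigma)<N(R_n)$.
\end{lemma}
\begin{proof}
The function $N(C_\sigma)$ is a multilinear polynomial in $\sigma_1,\dots,\sigma_m$ whose coefficients of degree $r$ are $O(n^{\ell-2r})$. Rotation by $m$ takes $C_\sigma$ to $C_{-\sigma}$, so only even degrees occur. Changing one variable changes the part of degree at least four by $O(n^{\ell-5})$. By rotational symmetry, the quadratic part is
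\[\frac14\sum_{t=1}^{m-1}q(t)\Gamma(t),\qquad\text{where }q(t)=\partial_{0,m}\partial_{t,t+m}N(C)\text{ and }\Gamma(t)=\sum_{i\in\Z_n}\sigma_i\sigma_{i+t}.\]

\begin{claim}\label{cl:q}
For $1\le t\le m-2$ we have $q(t)-q(t+1)\ge2n^{\ell-5}$.
\end{claim}
\begin{proof}
Let $e_i$ be the standard basis vectors and $D_t=e_te_{t+m}^T-e_{t+m}e_t^T$. The number $q(t)$ is a sum over cycles through the two diameters. If we allow repeated vertices in this sum, it becomes
\[\tilde q(t)=\ell\sum_{\substack{a+b=\ell-2\\a,b\ge1}}\tr\big(D_0(J+C)^aD_t(J+C)^b\big).\]
We have $(J+C)^a=n^{a-1}J+C^a$, and the rows and columns of $C^a$ are antiperiodic. So the trace equals $-4n^{a-1}(C^b)_{t0}-4n^{b-1}(C^a)_{0t}$. The odd powers of $C$ cancel in the sum, leaving $\tilde q(t)=8\ell n^{\ell-3}Q_{0t}$.

The error $\tilde q(t)-q(t)$ is a sum over sets of at most $\ell-1$ vertices containing the four roots $0,m,t,t+m$. Each term is bounded and depends only on the rooted submatrix of $C$. The columns of $C$ indexed by $t,t+m$ agree with those indexed by $t+1,t+m+1$ outside these four rows. Hence the terms for $t$ and for $t+1$ match, except for sets containing a prescribed fifth vertex. The two errors therefore differ by $O(n^{\ell-6})$.

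It remains to show that $Q_{0t}-Q_{0,t+1}\ge n^{-2}$. A direct count gives $n^2(K_0)_{ij}=n-4|j-i|_n$ for $0<|j-i|_n<m$, with the values $n-2$ and $2-n$ at distances $0$ and $m$. So $z=K_0(e_t-e_{t+1})$ has $z_0=\|z\|_\infty=4/n^2$. Since $\ell\ge8$, we can write $p(x)=x(1-g(x))$ with $0\le g(x)\le x$ on $[0,1/2]$. By \eqref{eq:sup}, $Q_{0t}-Q_{0,t+1}=z_0-(g(K_0)z)_0\ge n^{-2}$.
\end{proof}

By this claim, $q(t)=n^{\ell-5}(m-2t)+q'(t)$ with $q'$ nonincreasing. We treat the two summands separately.

\begin{claim}\label{cl:polar}
The sum $\sum_tq'(t)\Gamma(t)$ is maximized when the plus signs form an interval.
\end{claim}
\begin{proof}
Set $q'(m)=q'(m-1)$. For antiperiodic $\sigma$ the sum differs by a constant from $G(\sigma)=\sum_{\{i,j\}}q'(|j-i|_n)\sigma_i\sigma_j$. We maximize $G$ over all sign vectors with $m$ plus signs. Among the maximizers, choose one that minimizes the total distance from the plus signs to the point $1/4$ of the circle $\mathbb R/n\Z$.

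If the plus signs do not form an interval, then some $x$ with $\sigma_x=-1$ is closer to $1/4$ than some $y$ with $\sigma_y=1$. Consider the reflection $\bar\imath=x+y-i$, and let $U$ be the set of vertices strictly on the same side of its axis as $1/4$. Exchange $\sigma_i$ and $\sigma_{\bar\imath}$ for all $i\in U$ with $\sigma_i<\sigma_{\bar\imath}$. This decreases the total distance. For distinct $i,j\in U$, the four pairs between $\{i,\bar\imath\}$ and $\{j,\bar\jmath\}$ contribute
\[\tfrac{\alpha+\beta}2(\sigma_i+\sigma_{\bar\imath})(\sigma_j+\sigma_{\bar\jmath})+\tfrac{\alpha-\beta}2(\sigma_i-\sigma_{\bar\imath})(\sigma_j-\sigma_{\bar\jmath})\]
to $G$, where $\alpha=q'(|j-i|_n)\ge\beta=q'(|\bar\jmath-i|_n)$. The exchange does not decrease this expression, and it does not change the total contribution of the other pairs. This contradicts our choice.
\end{proof}

For the linear summand, let $H_i=\sigma_{i+1}+\dots+\sigma_{i+m}$. Since $\Gamma(m-t)=-\Gamma(t)$, we have
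\[\sum_{i\in\Z_n}H_i^2=mn+\sum_{t=1}^{m-1}(m-2t)\Gamma(t).\]
Write $h=\max_iH_i=m-2k$. Then $k\ge1$, and changing $k$ of the variables makes the plus signs an interval. The sequence $H$ is antiperiodic and moves in steps of $\pm2$. So among the $m$ terms starting at a maximum, each of the $h$ values $h,h-2,\dots,2-h$ occurs, and the other $2k$ terms have square at most $h^2$. For an interval, the corresponding terms are $m,m-2,\dots,2-m$. These consist of the same $h$ values and $2k$ others with square at least $h^2$, one of which is $m$. Thus $\sum_iH_i^2$ is smaller for $\sigma$ than for an interval by at least $2(m^2-h^2)\ge2kn$. Altogether,
\[N(R_n)-N(C_\sigma)\ge\tfrac12kn^{\ell-4}-O(kn^{\ell-5})>0.\qedhere\]
\end{proof}

\section{Doubly Regular Tournaments}\label{sec:DR}
A tournament is doubly regular exactly when $A^TA=nI-J$. We measure the failure of this identity by setting
\[\Pi=I-P,\qquad\Theta=K-\Pi/n,\qquad\theta=\|\Theta\|_F,\qquad\varepsilon^2=\xi^2+\theta^2/n.\]
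The matrix $\Theta$ has zero diagonal and entries $O(1/n)$, and $\tr(\Theta\Pi)=-\xi^2$. We first show that the failure cannot be very small.

\begin{lemma}\label{lem:gapDR}
If $T$ is not doubly regular, then either $\xi\ge n^{-3/2}$, or $\xi=0$ and $\theta^2\ge n^{-3}/2$. In particular, $\varepsilon^2\ge n^{-4}/2$.
\end{lemma}
\begin{proof}
The first case holds if $d\ne0$, so suppose $d=0$. Then $Z=n^2\Theta$ is a nonzero symmetric integer matrix that commutes with $A$ and kills $\one$. Let $U$ index its nonzero columns, and let $x$ be one of these with smallest support, of size $s$ say. Then $s|U|\le\|Z\|_F^2$. Since $AZ=ZA$, the vector $Ax$ is supported on $U$. Therefore
\[(n-\|Z\|_F)\|x\|^2\le x^T(nI-J+Z)x=\|Ax\|^2\le|U|\,\|x\|_1^2\le\|Z\|_F^2\|x\|^2.\]
As $\|Z\|_F\ge1$, this gives $\|Z\|_F^2\ge n/2$.
\end{proof}

For $a\ge1$, put $\widehat M_a=P+(-1/n)^k\Pi$ if $a=2k$, and $\widehat M_a=P+(-1/n)^kB$ if $a=2k+1$. The matrix $X_a=M^a-\widehat M_a$ vanishes when $T$ is doubly regular. Both $\widehat M_a$ and $X_a$ have entries $O(1/n)$, and the diagonal of $\widehat M_a$ is constant.

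\begin{lemma}\label{lem:X}
Suppose $\xi,\theta=o(1)$ and $a$ is fixed. Then $\|X_a\|_F$ and $\sqrt n\,\|\diag X_a\|$ are $O(\xi+\theta)$, and $\tr X_4=\theta^2+O(\xi^2)$. If $a\ne4$, then
\[\sqrt n\,\|\diag X_a\|=O(\xi)+o(\theta)\qquad\text{and}\qquad\tr X_a=O(\xi^2)+o(\theta^2).\]
\end{lemma}
\begin{proof}
The matrix $M^a-P-B^a$ is a sum of words containing $PB$ or $BP$. Splitting at this $P$ writes such a word as $xy^T$, where both vectors have entries at most $n^{-1/2}$ in absolute value and one has norm at most $\xi$. So its Frobenius norm is at most $\xi$, and its diagonal has norm at most $\xi/\sqrt n$. Its trace is $O(\xi^2)$, as in Lemma~\ref{lem:scores}(a).

It remains to consider $W_a=P+B^a-\widehat M_a$. We have $W_1=0$ and $W_2=-\Theta$. For $k\ge2$, the matrix $(-1)^kW_{2k}$ is the sum of the words of length $k$ in $\Pi/n$ and $\Theta$ that contain $\Theta$, so its Frobenius norm is $O(\theta)$. Both letters are symmetric with rows of norm $O(n^{-1/2})$. Splitting off an end letter so that the rest still contains $\Theta$, we find that the diagonal of such a word has norm $O(n^{-1/2}\theta(\theta+1/n)^{k-2})$. A word with one $\Theta$ has trace $O(\xi^2)$. A word with more has trace $O(\theta^2(\theta+1/n)^{k-2})$, which is exactly $\theta^2$ when $k=2$. Finally, for $k\ge1$ the matrix $W_{2k+1}=BW_{2k}-(-1/n)^kBP$ is skew-symmetric with Frobenius norm $O(\xi+\theta)$.
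\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
Suppose for contradiction that $T$ is an $\ell$-maximizer that is not doubly regular, and let $T_0$ be a doubly regular tournament of the same order. Note that $n$ is odd. We write $\const$ for any quantity depending only on $n$ and $\ell$ (and on the partition under discussion).

\begin{claim}
We have $\xi,\theta,\|B\|=o(1)$.
\end{claim}
\begin{proof}
Corollary~\ref{cor:max} gives $\xi=o(1)$ and $1-O(1/n)\le\tr M^\ell\le1+\tr B^\ell$. It suffices to show that $\tr K^2=o(1)$. If $\ell\equiv2\pmod4$, then $\tr K^{\ell/2}=O(1/n)$, so $\tr K^2\le\|K\|=o(1)$.

Suppose $\ell$ is odd. For odd $b$, the first paragraph of the previous proof shows that the diagonal of $M^b-P$ has norm $O(\xi/\sqrt n)$. So \eqref{eq:mobius} gives
\[\frac{N(T)}{n^\ell}=\tr M^\ell-\frac\ell n\sum_{k=1}^{(\ell-1)/2}\big(1+(-1)^k\tr K^k\big)+o(1/n).\]
Here $\tr M^\ell\le1$, while $T_0$ has $\tr M^\ell=1$ and $\tr K^k=o(1)$ for $k\ge2$. Comparing the two gives $\sum_{k=2}^{(\ell-1)/2}(-1)^k\tr K^k\le o(1)$. This sum is at least $\frac12\tr K^2$, since $\|K\|\le1/2$.
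\end{proof}

We now estimate the terms of \eqref{eq:mobius} by rank.

\textit{Rank $0$.} By Corollary~\ref{cor:max}, $\tr M^\ell\le\tr\widehat M_\ell+\tr W_\ell-\xi^2$. For odd $\ell$ we have $\tr W_\ell=0$. Since $n$ is odd, $K$ has an eigenvalue $0$, and its other $n-1$ eigenvalues $x_i$ have mean $1/n$. So for $\ell\equiv2\pmod4$, convexity gives $\tr W_\ell=-\sum_i(x_i^{\ell/2}-n^{-\ell/2})\le0$. For $\ell=6$ we have the stronger bound
\[\tr W_6=-\sum_i(x_i-1/n)^2(x_i+2/n)\le-\frac2n\tr W_4=-\frac{2\theta^2}n+o(\varepsilon^2).\]

\textit{Rank $1$.} Substitute $M^a=\widehat M_a+X_a$. Since $\ell\ne8$, the indices $a$ and $\ell-a$ are not both $4$. By Lemma~\ref{lem:X} and the bound $\xi\theta/n\le\varepsilon^2/\sqrt n$, the total contribution is
\[\const-\ell(\widehat M_{\ell-4})_{11}\theta^2+o(\varepsilon^2).\]
The entry $(\widehat M_{\ell-4})_{11}$ is positive, and it equals $(1+o(1))/n$ unless $\ell=6$.

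\textit{Ranks $2$ and $3$.} Let $\pi$ have rank $j\in\{2,3\}$, and assign independent uniformly random vertices to its non-singleton blocks, of which there are at most $j$. Summing over the singleton blocks shows that $n^jh_\pi$ is the expectation of a product of entries $(nM^a)_{uv}$ indexed by these random vertices. Substitute $M^a=\widehat M_a+X_a$ again. The term with no $X$ is the average of a bounded function of at most three vertices, so it is $\const+O(\xi^2)$ by \eqref{eq:KB}. By Lemma~\ref{lem:X} and the Cauchy--Schwarz inequality, terms with one $X$ are $O(\xi+\theta)$, and terms with more are $O(\xi^2+\theta^2)$.

For $j=2$ we need a better bound on the terms with one $X$. There are at most two random vertices $u,v$, and the other factors multiply to $\alpha+\beta A_{uv}+\gamma I_{uv}$ with bounded coefficients. If $X_a$ appears as a diagonal entry, then averaging over the other vertex shows that the term is $O(|\tr X_a|+\xi)$. Otherwise the term is a bounded combination of $\tr(X_aP)$, $\tr(X_aM)$ and $\tr X_a$. From the definitions, $\tr(X_aP)=O(\xi^2)$ and $\tr(X_aM)=\tr X_{a+1}$. In both cases the term is $O(\xi+\theta^2)$.

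Thus these two ranks contribute $\const+O(n^{-2}\xi+n^{-2}\theta^2+n^{-3}\theta)$, which is $\const+o(\varepsilon^2)$ by Lemma~\ref{lem:gapDR}.

\textit{Ranks $j\ge4$.} Up to $O(1/n)$, the quantity $n^jh_\pi$ is the average of a fixed multilinear polynomial in the entries of $A$ on $\ell-j$ random vertices. Fixing all but two of these vertices shows that each nonconstant monomial has average $O(\|B\|)=o(1)$. So these ranks contribute $\const+o(n^{-4})$.

Adding up, $N(T)/n^\ell\le\const-\varepsilon^2+o(\varepsilon^2)+o(n^{-4})$. For $T_0$ all the $X_a$ vanish, and $N(T_0)/n^\ell$ equals the same constant up to $o(n^{-4})$. Since $\varepsilon^2\ge n^{-4}/2$, we get $N(T)<N(T_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
In a regular tournament $M^a=P+B^a$. Its diagonal entries are $1/n$ for odd $a$ and $1/n^2$ for $a=2$. So for $\ell=8$, equation \eqref{eq:mobius} becomes
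\[\frac{N(T)}{n^8}=1-\frac{20}n+\tr K^4-\frac8n\tr K^2-4\sum_v(K^2)_{vv}^2+O(n^{-2}).\]
For a doubly regular tournament this is $1-20/n+O(n^{-2})$. Let $k$ be an odd power of $3$ and $n=3k^2$, so that Paley tournaments of orders $k$ and $n$ exist. Form a regular tournament $T$ by replacing each vertex of the smaller one with a copy of $R_{3k}$. Then $K$ has $k-1$ eigenvalues equal to $1/k$, and its other eigenvalues are at most $1/k^2$ and sum to at most $1$. Hence $\tr K^4-\frac8n\tr K^2\le(1-\frac83+o(1))k^{-3}$. This outweighs the error $O(n^{-2})=O(k^{-4})$ for large $k$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}
We have found the unique large $\ell$-maximizer when $\ell\ge8$ is divisible by four, and shown that for the other lengths $\ell\ge 5$ the large maximizers are doubly regular whenever this is possible. Several questions remain.

\textbf{The threshold.} We made no attempt to estimate how large $n$ must be. The computations in \cite{Sav8} suggest the following.

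\begin{question}
Is $R_n$ the unique $8$-maximizer for every $n\ge39$? How does the threshold in Theorem~\ref{thm:main} grow with $\ell$?
\end{question}

\textbf{Lengths not divisible by four.} Theorem~\ref{thm:DR} says nothing about orders for which no doubly regular tournament exists. It also does not say which doubly regular tournament is best, and for long cycles their counts can differ \cite{Sav8}.

\begin{question}
What are the large $\ell$-maximizers when $\ell\ge6$, $4\nmid\ell$ and $n\not\equiv3\pmod4$?
\end{question}

\textbf{Other signed counts.} For any Eulerian graph $G$, the signed count of copies of an orientation of $G$ is invariant under switching, and in $TT_n$ its absolute value is $\nu(G)\binom n{|V(G)|}$. Theorem~\ref{thm:trace} concerns even cycles, while the formula for $\nu(G)$ in \cite{CSS} holds for all bipartite graphs.

\begin{question}
For which bipartite Eulerian graphs $G$ does $TT_n$ maximize the absolute value of this signed count for all large $n$?
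\end{question}

\end{document}
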